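# Ibragimov's central limit theorem for linear random fields on general regions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahiri and Robinson proved central limit theorems for sums of a linear random field over dilated regions, assuming regularly varying coefficients. We study when the assumptions on the coefficients or on the regions can be dropped. Under a local Kolmogorov condition on the spectral density, the central limit theorem holds for arbitrary finite regions whose variance diverges. For weighted sums, this condition is necessary and sufficient. For dilates of any bounded $C^2$ domain in dimension $d\ge2$, the theorem holds for every nonzero square-summable coefficient sequence, with no variance assumption. In contrast, it can fail, despite divergent variance, for a causal time series summed over finite sets and for dilates of a star-shaped Lipschitz domain. For convex regions we also compute the edge-effect variance, whose existence Lahiri and Robinson assumed.

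## 1. Introduction

Let $\varepsilon(j)$, $j\in\mathbb Z^d$, be independent, with mean $0$, variance $1$ and uniformly integrable squares. Let $\alpha\in\ell^2(\mathbb Z^d)$ be real and nonzero. For a finitely supported real sequence $w$, put
$$Z(i)=\sum_j\alpha(i-j)\varepsilon(j),\qquad S(w)=\sum_iw(i)Z(i),\qquad \sigma(w)^2=\operatorname{Var}S(w).$$
When $w=1_\Lambda$ we write $S(\Lambda)$ and $\sigma(\Lambda)$. For a bounded set $R\subset\mathbb R^d$, let $\Lambda_\lambda=\lambda R\cap\mathbb Z^d$.

Write $e(t)=e^{2\pi it}$, $\mathbb T=\mathbb R/\mathbb Z$ and $\hat w(\theta)=\sum_jw(j)e(j\cdot\theta)$. The spectral density is $f=|\hat\alpha|^2$. We have $S(w)=\sum_jb_w(j)\varepsilon(j)$, where
$$b_w(j)=\sum_iw(i)\alpha(i-j),\qquad \hat b_w=\hat w\,\overline{\hat\alpha},\qquad \sigma(w)^2=\int_{\mathbb T^d}|\hat w|^2f. \tag{1}$$

### Previous results

For intervals in $\mathbb Z$, Ibragimov proved that $\sigma\to\infty$ alone implies $S/\sigma\Rightarrow N(0,1)$ [IL, Theorem 18.6.5]. The strongest extensions to other regions that I know of are these.

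* **Mallik and Woodroofe** [MW] proved the central limit theorem (CLT) when $\sigma(\Lambda_n)\to\infty$ and either $\alpha\in\ell^1$, or $\Lambda_n$ is a disjoint union of $o(\sigma(\Lambda_n)^2)$ rectangles. See [FPS, Theorem 2.1] for general $d$.
* **Lahiri and Robinson** [LR] obtained CLTs with asymptotic variances for $\Lambda_\lambda$ under regular variation assumptions on $\alpha$. Their general criterion, Corollary 6.2, requires either $\sigma(\Lambda_n)^2\ge c|\Lambda_n|$ or uniformly bounded coefficients $b_{1_{\Lambda_n}}$. They use the second case only for $\alpha\in\ell^1$. Their edge-effect result, Theorem 4.3, assumes that a certain normalized boundary sum has a positive limit.
* **Surgailis** [S] computed edge-effect variances for rectangles in $\mathbb Z^2$.

Sufficient conditions for weighted sums in dimension one are given in [ADGK].

### New results

Let $U_f\subset\mathbb T^d$ be the open set of points having a neighbourhood on which $1/f$ is integrable, where $1/0=\infty$. We use the following local version of Kolmogorov's condition $1/f\in L^1$:
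$$f=0\quad\text{almost everywhere outside }U_f. \tag{K}$$
It holds whenever $f$ is continuous, or just lower semicontinuous, at almost every point. It therefore covers all $\alpha\in\ell^1$ and the usual fractional, seasonal and anisotropic long-memory models. It allows zeros of any order.

**Theorem 1 (arbitrary regions and weights).** *Suppose $\sigma_n=\sigma(w_n)>0$ and $\|w_n\|_\infty=o(\sigma_n)$. Then $S(w_n)/\sigma_n\Rightarrow N(0,1)$ if either*

*(a) condition (K) holds, or*

*(b) $\|L*w_n\|_2=O(\sigma_n)$ for some fixed nonzero finitely supported sequence $L$.*

*Conversely, suppose (K) fails and the $\varepsilon(j)$ are i.i.d. and non-Gaussian. Then there are $w_n$ with $\|w_n\|_\infty=o(\sigma_n)$ for which $S(w_n)/\sigma_n$ has a non-Gaussian limit.*

Under (K), the CLT thus holds for **every** sequence of finite sets with $\sigma(\Lambda_n)\to\infty$. Theorem 1 contains the results of [MW] quoted above: for rectangles, take for $L$ the product of the coordinate differences. It also contains the two cases of the criterion used in [LR].

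Call an open set $R\subset\mathbb R^d$ *somewhere curved* if, near some boundary point and after permuting and reflecting coordinates, it is the region below the graph of a $C^2$ function with invertible Hessian.

**Theorem 2 (arbitrary coefficients).** *Let $d\ge2$. Let $R$ be bounded, open and somewhere curved, and suppose the $r$-neighbourhood of $\partial R$ has volume $O(r)$ as $r\to0$. Then, for every nonzero $\alpha\in\ell^2$,*
$$\liminf_{\lambda\to\infty}\frac{\sigma(\Lambda_\lambda)^2}{\lambda^{d-1}}>0\qquad\text{and}\qquad \frac{S(\Lambda_\lambda)}{\sigma(\Lambda_\lambda)}\Rightarrow N(0,1).$$

Every bounded $C^2$ domain qualifies: consider a boundary point farthest from the origin.

The next theorem shows that Ibragimov's theorem is false for general regions. It also shows that the exponent $1$ in (K) cannot be lowered, and that curvature cannot be omitted from Theorem 2 even if the variance is assumed to diverge.

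**Theorem 3 (sharpness).**

*(a) For every $d\ge1$ there is $\alpha$, with $f\le1$ and $1/f\in L^p$ for all $0<p<1$, that has the following property. For every real unit vector $b\in\ell^2(\mathbb Z^d)$ there are finite sets $\Lambda_n$ with*
$$\sigma(\Lambda_n)\to\infty,\qquad \frac{S(\Lambda_n)}{\sigma(\Lambda_n)}\to\sum_jb(j)\varepsilon(j)\quad\text{in }L^2.$$
*In particular, the limit can be $\varepsilon(0)$. If $d=1$, the process can be taken causal.*

*(b) For every $d\ge2$ there are a Lipschitz domain $R\subset(-\frac12,\frac12)^d$, star-shaped about $0$, a sequence $\lambda_n\to\infty$, and $\alpha$ with bounded $f$, such that $\sigma(\Lambda_{\lambda_n})\to\infty$ and, for i.i.d. innovations,*
$$S(\Lambda_{\lambda_n})/\sigma(\Lambda_{\lambda_n})\Rightarrow Z(0)/\|\alpha\|_2.$$

By Cramér's decomposition theorem, these limits are non-Gaussian when the innovations are i.i.d. and non-Gaussian.

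**Theorem 4 (the edge constant).** *Let $d\ge2$, and let $R$ be nonempty, bounded, open and convex, with outer unit normal $\nu$. Suppose $\sum_j|j|^{1/2}|\alpha(j)|<\infty$ and $\sum_j\alpha(j)=0$. Then*
$$\frac{\sigma(\Lambda_\lambda)^2}{\lambda^{d-1}}\to\sigma_{\rm EE}^2:=\int_{\partial R}\int_{\mathbb R}\Big(\sum_{j:\,j\cdot\nu(x)\le s}\alpha(j)\Big)^2ds\,d\mathcal H^{d-1}(x)<\infty,$$
*and $\lambda^{-(d-1)/2}S(\Lambda_\lambda)\Rightarrow N(0,\sigma_{\rm EE}^2)$. If $R$ is somewhere curved, then $\sigma_{\rm EE}>0$.*

The decay assumed in [LR, Theorem 4.3] implies our summability condition. For convex regions, Theorem 4 therefore replaces the limit assumed there by a formula. It also shows that the order $\lambda^{d-1}$ in Theorem 2 is optimal. The formula is a lattice counterpart of continuum surface formulas [MY, KY].

Theorem 3 rests on the following result about exponential sums with coefficients $0$ and $1$.

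**Theorem 5.** *Let $g$ be a trigonometric polynomial on $\mathbb T^d$ with real coefficients, and let $\eta>0$. There is $C=C(g,\eta)$ such that, for all $H\ge1$ and $s_0\ge1$, some finite set $A\subset\mathbb Z^d$ and some $s\ge s_0$ satisfy*
$$\int\min\big(|s^{-1}\hat1_A-g|^2,H\big)\le\eta,\qquad \int|s^{-1}\hat1_A-g|^2\le CH.$$

In particular, $\hat1_A/s$ can converge in measure to $1$ while $s\to\infty$.

I do not claim that (K) is necessary when only indicator weights are allowed. The results also leave open the case of polyhedra with irrational faces when (K) fails.

## 2. Proof of Theorem 1

**Sufficiency.** It is enough to prove $\|b_{w_n}\|_\infty=o(\sigma_n)$. Indeed, the Lindeberg sum at level $\eta$ is then at most
$$\sup_jE\big[\varepsilon(j)^2;\ |\varepsilon(j)|>\eta\sigma_n/\|b_{w_n}\|_\infty\big]\to0.$$
Lindeberg's theorem applies after discarding a tail of the series with variance $o(\sigma_n^2)$, as in [LR, Theorem 6.1].

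The hypotheses are invariant under translating $w_n$, so we may assume that $|b_{w_n}|$ is largest at $0$. Put $u_n=\hat w_n/\sigma_n$. By (1), $\int|u_n|^2f=1$, and we must show that
$$\int u_n\overline{\hat\alpha}\to0. \tag{2}$$

In case (a), let $U=U_f$ and $h=1/f$. In case (b), let $U=\{\hat L\ne0\}$, which has full measure, and let $h=|\hat L|^{-2}$. In both cases $U$ is open, $f=0$ a.e. outside $U$, $h$ is locally integrable on $U$, and $\int_U|u_n|^2/h\le C$.

If $\chi\in C_c^\infty(U)$, then $\chi$ has summable Fourier coefficients, so
$$\Big|\int\chi u_n\Big|\le C_\chi\|w_n\|_\infty/\sigma_n\to0.$$
The convergence extends to every bounded measurable $\chi$ with compact support in $U$. To see this, let $\chi_k$ be mollifications of $\chi$. By dominated convergence,
$$\sup_n\Big|\int(\chi-\chi_k)u_n\Big|^2\le C\int_U|\chi-\chi_k|^2h\to0.$$

Given $\eta>0$, choose a compact set $K\subset U$ on which $\hat\alpha$ is bounded and with $|U\setminus K|<\eta^2$. Then $\int_Ku_n\overline{\hat\alpha}\to0$. By Cauchy–Schwarz, $\int_{U\setminus K}|u_n\hat\alpha|\le\eta$. This proves (2).

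**Converse.** The set $K=\mathbb T^d\setminus U_f$ is symmetric. If (K) fails, then $\hat b=1_K\overline{\hat\alpha}$ defines a nonzero real $b\in\ell^2$. We claim that, for every $\eta>0$, $b$ lies in the $\ell^2$-closure of the convex set $\{b_w:\|w\|_\infty\le\eta\}$.

Otherwise there is a real $y\in\ell^2$ with
$$\eta\|\alpha*y\|_1=\sup_{\|w\|_\infty\le\eta}\langle y,b_w\rangle<\langle y,b\rangle .$$
Thus $\hat\alpha\hat y$ agrees a.e. with a continuous function $k$. Near any point where $k\ne0$, the function $1/f=|\hat y|^2/|k|^2$ is integrable. Hence $k=0$ on $K$, and $\langle y,b\rangle=\int_K\hat y\hat\alpha=0$. This is a contradiction.

We can therefore choose $w_n$ with $\|w_n\|_\infty\to0$ and $b_{w_n}\to b$. Then $S(w_n)/\sigma_n$ tends in $L^2$ to $\sum_jb(j)\varepsilon(j)/\|b\|_2$, which is non-Gaussian by Cramér's theorem. ∎

We will also need the following fact.

**Lemma 6.** *Let $\mathcal N\subset\mathbb Z^d\setminus\{0\}$ be finite. There are a nonzero finitely supported real sequence $L$ and a constant $C$ with the following property. If $P$ is a bounded intersection of open or closed half-spaces, at most one for each normal in $\mathcal N$, then $\|L*1_{P\cap\mathbb Z^d}\|_2\le C$.*

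*Proof.* For each subset of $\mathcal N$ that does not span $\mathbb R^d$, choose a nonzero integer vector $v$ orthogonal to it. Set $\hat L(\theta)=\prod_v(1-e(v\cdot\theta))$.

The value of $L*1_{P\cap\mathbb Z^d}$ at $x$ is uniformly bounded. It depends only on $1_P$ in a ball of fixed radius about $x$. Consider the bounding hyperplanes that meet this ball. If their normals do not span, then $1_P$ agrees on the ball with a function invariant under one of the vectors $v$, and the value is $0$. Otherwise $x$ lies within bounded distance of $d$ bounding hyperplanes with independent normals. There are only boundedly many such $x$. ∎

By Theorem 1(b), Ibragimov's theorem therefore holds for every $\alpha\in\ell^2$ on polyhedra with a fixed finite set of rational normals.

## 3. Proof of Theorem 2

We use a standard form of Weyl equidistribution.

**Lemma 7.** *Let $V\subset\mathbb R^n$ be open and let $\phi\in C^1(V;\mathbb R^m)$. Suppose that $\nabla(a\cdot\phi)\notin\mathbb Z^n$ a.e., for each $a\in\mathbb Z^m\setminus\{0\}$. Then, for every bounded, compactly supported, a.e. continuous function $F$ on $V\times\mathbb T^m$,*
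$$\lambda^{-n}\sum_{x\in\mathbb Z^n\cap\lambda V}F\big(x/\lambda,\lambda\phi(x/\lambda)\big)\to\int_{V\times\mathbb T^m}F\qquad(\lambda\to\infty).$$

*Proof.* By the usual approximation argument, it suffices to show that
$$I_\lambda(\chi):=\lambda^{-n}\sum_x\chi(x/\lambda)e(\lambda\psi(x/\lambda))\to0$$
for $\chi\in C_c(V)$ and $\psi=a\cdot\phi$ with $a\ne0$. Shifting the $i$th coordinate of $x$ by one gives $I_\lambda\big(\chi\cdot(1-e(\partial_i\psi))\big)\to0$. Hence $I_\lambda(\chi)\to0$ whenever $\chi$ is supported in $\{\partial_i\psi\notin\mathbb Z\}$. These open sets cover almost all of $V$. A partition of unity and the bound $\limsup|I_\lambda(\chi)|\le\int|\chi|$ finish the proof. ∎

In this section put $n=d-1$, and write lattice points as $(x,j)\in\mathbb Z^n\times\mathbb Z$. Define
$$g(x,j)=1_{\Lambda_\lambda}(x,j-1)-1_{\Lambda_\lambda}(x,j).$$
The assumption on $\partial R$ gives $\|g\|_2^2=O(\lambda^n)$. By Theorem 1(b), it therefore suffices to prove the lower bound on the variance.

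Near the curved point, $R$ is the region below the graph of some $\phi\in C^2(V)$. Shrink $V$ to a ball on which $\nabla\phi$ is a bi-Lipschitz diffeomorphism onto its image. Near the corresponding part of $\lambda\partial R$ we have
$$g(x,j)=\kappa_0\big(j-\lambda\phi(x/\lambda)\big),\qquad\kappa_0=1_{[0,1)}.$$
Fix a nonzero $\chi\in C_c(V)$ with $\chi\ge0$, and a nonzero even real $\rho\in C_c^\infty(\mathbb R)$. We test $g$ against
$$t(x,j)=\chi(x/\lambda)\,\kappa\big(j-\lambda\phi(x/\lambda)\big),\qquad\kappa=\kappa_0*\rho*\rho .$$
Note that $\|t\|_2^2=O(\lambda^n)$. On Euclidean spaces we use the transform $\hat F(\xi)=\int F(y)e(y\cdot\xi)\,dy$.

**Step 1: a weak limit.** Put $\mathbf n(u)=(-\nabla\phi(u),1)$. Fix $h\in\mathbb Z^d$. For $p=(x,j)$ in the support of $t$, write $u=x/\lambda$ and $s=j-\lambda\phi(u)$. Uniformly in $p$,
$$g(p+h)=\kappa_0\big(s+h\cdot\mathbf n(u)+o(1)\big).$$
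Lemma 7 applies to $\phi$ because $\nabla\phi$ is injective. It shows that the points $(u,s)$, each given mass $\lambda^{-n}$, equidistribute with respect to Lebesgue measure on $V\times\mathbb R$. In particular, the $o(1)$ affects only $o(\lambda^n)$ terms. Using Plancherel's theorem for the equality, we get
$$\begin{aligned}\lambda^{-n}\sum_pg(p+h)t(p)&\to\iint\chi(u)\,\kappa_0(s+h\cdot\mathbf n(u))\,\kappa(s)\,ds\,du\\&=\iint e(-\tau h\cdot\mathbf n(u))\,\chi(u)\,|\hat\kappa_0(\tau)\hat\rho(\tau)|^2\,d\tau\,du .\end{aligned}$$

Let $\mu$ be the image of the finite measure $\chi(u)|\hat\kappa_0\hat\rho|^2(\tau)\,d\tau\,du$ under the map $(u,\tau)\mapsto\tau\mathbf n(u)\bmod\mathbb Z^d$. The complex measures $\lambda^{-n}\hat g\,\overline{\hat t}\,d\theta$ have bounded total variation, and their Fourier coefficients converge to those of $\mu$. Hence
$$\lambda^{-n}\hat g\,\overline{\hat t}\,d\theta\to\mu\quad\text{weakly}. \tag{3}$$

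For $\tau\ne0$ the map $(u,\tau)\mapsto\tau\mathbf n(u)$ is a diffeomorphism onto its image, so $\mu$ is absolutely continuous. The image of $\{\chi>0\}\times(0,\infty)$ is an open cone, and so it contains a unit cube. The entire function $\hat\kappa_0\hat\rho$ has only isolated zeros. It follows that $\mu(E)>0$ whenever $|E|>0$.

Weak convergence is not enough for our purpose, since $\{f>0\}$ may be nowhere dense. The next step allows us to integrate over measurable sets.

**Step 2: uniform integrability.** Fix $r,\eta\in(0,1)$, and let $\Omega_r=\{\theta:\operatorname{dist}(\theta_d,\mathbb Z)>r\}$. We claim that, for large $\lambda$, there is a sequence $t'$ with
$$\|t-t'\|_2\le C\eta\lambda^{n/2},\qquad\sup_{\Omega_r}|\widehat{t'}|\le C_{r,\eta}\lambda^{n/2}, \tag{4}$$
where $C$ does not depend on $\eta$.

Choose $\zeta\in C_c^\infty(\mathbb R^n)$ with $\zeta\ge0$ and $\sum_{c\in\mathbb Z^n}\zeta(\cdot-c)=1$. Put $M=\sqrt{\eta\lambda}$ and $u_c=Mc/\lambda$. Summing over those $c$ with $\chi(u_c)\ne0$, define
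$$t'(x,j)=\sum_c\chi(u_c)\,\zeta(x/M-c)\,\kappa\big(j-\lambda\phi(u_c)-\nabla\phi(u_c)\cdot(x-Mc)\big).$$
By Taylor's formula, $|t-t'|\le CM^2/\lambda+o(1)=C\eta+o(1)$. Both sequences are supported on $O(\lambda^n)$ points. This gives the first bound in (4).

Write $\theta=(\theta',\theta_d)$. Poisson summation gives
$$|\widehat{t'}(\theta)|\le CM^n\sum_{\tau\in\theta_d+\mathbb Z}|\hat\kappa(\tau)|\sum_{k\in\mathbb Z^n}\sum_c\big|\hat\zeta\big(M(\theta'+k+\tau\nabla\phi(u_c))\big)\big|.$$
On $\Omega_r$ we have $|\tau|>r$. The points $\tau\nabla\phi(u_c)$ then lie in a ball of radius $C|\tau|$, and are separated by at least a constant times $r\eta/M$. So any ball of radius $1/M$ contains $k+\tau\nabla\phi(u_c)$ for at most $C_{r,\eta}(1+|\tau|)^n$ pairs $(k,c)$. Since $\hat\zeta$ and $\hat\kappa$ decrease rapidly, the triple sum is at most $C_{r,\eta}$. This proves (4).

**Step 3: conclusion.** Choose $r,c_0>0$ and a set $E\subset\Omega_r$ of positive measure on which $f\ge c_0$. For $\psi\in C_c(\Omega_r)$ with $0\le\psi\le1$, the bounds (4) give
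$$\limsup_{\lambda\to\infty}\lambda^{-n}\Big|\int(1_E-\psi)\,\hat g\,\overline{\hat t}\Big|\le C\eta+C_{r,\eta}\|1_E-\psi\|_2 .$$
Apply (3) to $\psi$. Then let $\psi\to1_E$ a.e., and finally let $\eta\to0$. We obtain
$$\lambda^{-n}\int_E\hat g\,\overline{\hat t}\to\mu(E)>0.$$
Since $\|t\|_2^2=O(\lambda^n)$, Cauchy–Schwarz gives $\int_E|\hat g|^2\ge c_1\lambda^n$ for some $c_1>0$ and all large $\lambda$. As $|\hat g|\le2|\hat1_{\Lambda_\lambda}|$, formula (1) gives $\sigma(\Lambda_\lambda)^2\ge c_0c_1\lambda^n/4$. ∎

## 4. Proof of Theorem 5

We build the set in a lattice of high dimension and then map it into $\mathbb Z^d$.

Two ideas come from OpenAI's construction of ultraflat Littlewood polynomials [O]. One is to sample a function on an auxiliary torus along quadratic phases, so that its harmonics occupy disjoint sets of frequencies. The other is to prescribe the size of a product of linear forms on nonparallel vectors; Lemma 9 is an exact version with signs. The construction in [O] controls the modulus of a polynomial, whereas we must also control its phase. For this we introduce a second family of linear forms, in the denominators of the quadratic phases. No result of [O] is used.

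### 4.1 Three lemmas

Call a finite nonempty set $\mathcal A=-\mathcal A\subset\mathbb Z^m$ *admissible* if each of its vectors has a coordinate equal to $\pm1$. Then $0\notin\mathcal A$, and parallel elements of $\mathcal A$ are equal up to sign.

**Lemma 8.** *Let $0<\rho<1$ and $\eta>0$. There are $m$, a symmetric set $B\subset\mathbb T^m$ of measure $\rho$ with null boundary, and an admissible set $\mathcal A$, such that the partial Fourier sum of $1_B-\rho$ over $\mathcal A$ is within $\eta$ of $1_B-\rho$ in $L^2$. Its coefficients are real, even and nonzero.*

*Proof.* For $y\in(-\frac12,\frac12)^m$ put $\Theta(y)=y_1+\sqrt2(y_2+\dots+y_m)$. Let $B=\{y:\operatorname{dist}(\Theta(y),\mathbb Z)<\rho/2\}$.

The variable $\Theta$ is uniform modulo $1$. Hence $1_B-\rho=\sum_{k\ne0}c_ke(k\Theta)$ in $L^2$, and neither the coefficients nor the truncation errors depend on $m$. Let $\Pi$ be the projection onto frequencies with no coordinate equal to $\pm1$. Since $e(k\Theta)$ is a tensor product,
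$$\|\Pi e(k\Theta)\|_2^2\le(1-\beta_k)^{m-1},\qquad\beta_k=\Big|\int_{-1/2}^{1/2}e\big((\sqrt2k-1)y\big)\,dy\Big|^2>0 .$$
Thus $\|\Pi(1_B-\rho)\|_2\to0$ as $m\to\infty$. Fix a large $m$, and take a sufficiently large finite symmetric part of the remaining spectrum. ∎

**Lemma 9.** *Let $\mathcal A\subset\mathbb Z^m$ be admissible, and let $c:\mathcal A\to\mathbb R\setminus\{0\}$ be even. For every even $J\ge|\mathcal A|$ there are $\ell_1,\dots,\ell_J\in\mathbb R^m$ with $\prod_j(\ell_j\cdot a)=c(a)$ for all $a\in\mathcal A$.*

*Proof.* Let $a_1,\dots,a_n$ represent the pairs $\pm a$. Choose real linear forms $P,Q$ such that $P(a_i)\ne0$ and the numbers $t_i=Q(a_i)/P(a_i)$ are distinct. Let $p_0$ be the polynomial of degree less than $n$ with $p_0(t_i)=c(a_i)P(a_i)^{-J}$.

For large $K$, the polynomial $p(t)=p_0(t)+K\prod_i(t-t_i)$ has $n$ real roots $r_1,\dots,r_n$. Then
$$P^Jp(Q/P)=KP^{J-n}\prod_i(Q-r_iP)$$
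is a product of $J$ real linear forms. It is even and takes the required values. ∎

**Lemma 10.** *Fix $0<\beta<\frac12$. For real $T$ with $|T|\to\infty$,*
$$\sum_{x\in\mathbb Z,\ |x|<\beta|T|}e\Big(\frac{x^2}{2T}+x\theta\Big)=(iT)^{1/2}e\Big(-\frac{T\theta^2}2\Big)1_{|\theta|<\beta}+o(|T|^{1/2})$$
*in $L^2(-\frac12,\frac12)$, where the square root is the principal one.*

*Proof.* The $x$th Fourier coefficient of the main term is
$$e\Big(\frac{x^2}{2T}\Big)\cdot(iT)^{1/2}\int_{-\beta}^\beta e\Big(-\frac T2\Big(\theta+\frac xT\Big)^2\Big)d\theta .$$
By the Fresnel integral, the second factor is bounded. It tends to $1$ uniformly on $|x/T|\le\beta'$, for each $\beta'<\beta$. So the inner product of the sum with the main term is $(2\beta+o(1))|T|$. Both squared norms have the same asymptotics, and the claim follows. ∎

### 4.2 The basic block

**Proposition 11.** *Let $0<\delta<\frac12$ and $s_0\ge1$. There are $D\in\mathbb N$, $u\in(0,1]$, $s\ge s_0$ and finite sets $A^\pm\subset\mathbb Z^D\setminus\{0\}$ such that $X^\pm=s^{-1}\hat1_{A^\pm}$ can be written as $Y^\pm+G^\pm$, where*
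$$\int Y^\pm=\pm u,\qquad\|Y^\pm\|_2^2\le16u,\qquad|\{G^\pm\ne0\}|\le2\delta u,\qquad\|X^\pm\|_2^2\le9u/\delta. \tag{5}$$

*Proof.* **Parameters.** Lemma 8 with $\rho=\frac12$ gives $B\subset\mathbb T^m$ and an admissible $\mathcal A$ with
$$1_B(y)=\tfrac12+\sum_{a\in\mathcal A}c(a)e(a\cdot y)+r(y),\qquad\|r\|_2^2\le\delta/8. \tag{6}$$
In particular, $\sum_ac(a)^2=\frac14-\|r\|_2^2\ge\frac18$.

Lemma 8 with $\rho=\delta$ gives $B'\subset\mathbb T^{m'}$ of measure $\delta$, an admissible $\Gamma$, and a partial Fourier sum $q(z)=\sum_{\gamma\in\Gamma}c'(\gamma)e(\gamma\cdot z)$ of $1-\delta^{-1}1_{B'}$, with
$$\|q-(1-\delta^{-1}1_{B'})\|_2\le1,\qquad\|q\|_2^2\le1/\delta. \tag{7}$$

Take a large $J$ divisible by $4$. By Lemma 9 there are $\mu_j\in\mathbb R^m$ and $\ell_j\in\mathbb R^{m'}$ with
$$\prod_{j=1}^J(\mu_j\cdot a)=c(a)\quad(a\in\mathcal A),\qquad\prod_{j=1}^J(\ell_j\cdot\gamma)=c'(\gamma)\quad(\gamma\in\Gamma). \tag{8}$$
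Fix $\omega\in\mathbb R^m$ such that $a\cdot\omega\notin\mathbb Z$ for all nonzero $a\in\mathbb Z^m$.

Write $x\in\mathbb R^{2J}$ as $(x_1,\dots,x_J)$ with $x_j\in\mathbb R^2$, and denote its first scalar coordinate by $x_{11}$. For $a\in\mathcal A$, let $U_a\subset\mathbb T^{2J}$ be the box of points
$$\theta=\xi-(a\cdot\omega,0,\dots,0),\qquad\|\xi_j\|_\infty<v|\mu_j\cdot a|\quad(1\le j\le J).$$
The centres are distinct. Fix $v>0$ so small that the boxes are disjoint and all $v|\mu_j\cdot a|<\frac12$. By (8), their total measure is
$$u=(2v)^{2J}\sum_ac(a)^2\ge(2v)^{2J}/8. \tag{9}$$
All these parameters are now fixed, and we let $N\to\infty$.

**The set.** For $\gamma\in\Gamma$ define
$$W_\gamma=\{x\in\mathbb Z^{2J}:\|x_j\|_\infty<vN|\ell_j\cdot\gamma|\text{ for all }j\},\qquad y_\gamma(x)=x_{11}\omega+\sum_{j=1}^J\frac{|x_j|^2}{2N(\ell_j\cdot\gamma)}\,\mu_j .$$
Put $s=N^J$, $D=m'+2J$ and
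$$A^+=\{(\gamma,x):\gamma\in\Gamma,\ x\in W_\gamma,\ y_\gamma(x)\bmod\mathbb Z^m\in B\}.$$
Then
$$X^+(z,\theta)=N^{-J}\sum_{\gamma\in\Gamma}e(\gamma\cdot z)\sum_{x\in W_\gamma}1_B(y_\gamma(x))\,e(x\cdot\theta).$$
By (8), $N^{-2J}|W_\gamma|\to(2v)^{2J}c'(\gamma)^2$. By (7) and (9), the sum of these limits is at most $8u/\delta$. This gives the last bound in (5) for large $N$.

Insert (6) into the formula for $X^+$. Write $X^+=X_0+X_1+X_2$, according to the three terms of (6).

**The constant term.** In $X_0$, each sum over $W_\gamma$ is a product of $2J$ Dirichlet kernels, each of $L^2$ norm $O(\sqrt N)$. Outside the slab $\Sigma=\{\operatorname{dist}(\theta_{11},\mathbb Z)\le\delta u/2\}$, the first kernel is bounded independently of $N$. Hence $\|X_01_{\Sigma^c}\|_2\to0$. Also $\int X_01_\Sigma=0$, because $0\notin\Gamma$.

**The remainder.** We have $y_\gamma(x)=N\phi_\gamma(x/N)$ for a fixed polynomial map $\phi_\gamma$. For every nonzero $a\in\mathbb Z^m$, the derivative
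$$\partial_{x_{11}}(a\cdot\phi_\gamma)(x)=a\cdot\omega+\frac{\mu_1\cdot a}{\ell_1\cdot\gamma}\,x_{11}$$
is a.e. not an integer. The function $r$ is bounded and a.e. continuous. Parseval's identity and Lemma 7 therefore give
$$\|X_2\|_2^2=N^{-2J}\sum_\gamma\sum_{x\in W_\gamma}|r(y_\gamma(x))|^2\to\|r\|_2^2\,(2v)^{2J}\|q\|_2^2\le u .$$

**The main term.** Fix $a\in\mathcal A$ and $\gamma\in\Gamma$. The sum $\sum_{x\in W_\gamma}e(a\cdot y_\gamma(x)+x\cdot\theta)$ factors into $2J$ sums of the form in Lemma 10. The two factors with index $j$ have parameters
$$T_j=N\frac{\ell_j\cdot\gamma}{\mu_j\cdot a},\qquad\beta_j=v|\mu_j\cdot a|.$$
Since $4$ divides $J$, (8) gives $\prod_j(iT_j)=N^Jc'(\gamma)/c(a)$. Therefore, in $L^2(\mathbb T^{2J})$,
$$N^{-J}c(a)\sum_{x\in W_\gamma}e\big(a\cdot y_\gamma(x)+x\cdot\theta\big)=1_{U_a}(\theta)\,c'(\gamma)\,e(-\gamma\cdot\Psi_a(\theta))+o(1).$$
Here, with $\xi$ as in the definition of $U_a$,
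$$\Psi_a(\theta)=N\sum_j\frac{|\xi_j|^2}{2(\mu_j\cdot a)}\,\ell_j .$$
Neither $U_a$ nor $\Psi_a$ depends on $\gamma$. Summing over $\gamma$ therefore reconstructs $q$:
$$X_1(z,\theta)=\sum_a1_{U_a}(\theta)\,q(z-\Psi_a(\theta))+o(1)\quad\text{in }L^2 .$$

**The decomposition.** Put
$$G^+=X_01_\Sigma-\delta^{-1}\sum_a1_{U_a}(\theta)1_{B'}(z-\Psi_a(\theta)),\qquad Y^+=X^+-G^+.$$
By Fubini's theorem, $|\{G^+\ne0\}|\le2\delta u$ and $\int G^+=-u$. Since $\int X^+=0$, we have $\int Y^+=u$.

By (7), $\|q+\delta^{-1}1_{B'}\|_2\le2$. The estimates above thus give $\|Y^+\|_2\le2\sqrt u+\sqrt u+o(1)$. This proves (5) for the plus sign and large $N$.

For the minus sign, replace $\ell_1$ by $-\ell_1$. This changes $q$ to $-q$ and leaves $D$, $u$ and $s$ unchanged. Repeat the argument with the opposite sign in the second term of $G^+$. ∎

### 4.3 Adding independent blocks

Write $g(\theta)=\sum_kg_ke(k\cdot\theta)$. Let $n_g$ be the number of nonzero coefficients, and put $\|g\|_A=\sum_k|g_k|$. Choose first $\kappa\ge1$ and then $\delta_0\in(0,\frac12)$, depending only on $g$ and $\eta$, such that
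$$\frac{n_g^2}{\kappa^2}+\frac{16\|g\|_A}\kappa+2\delta_0\kappa\|g\|_A<\eta. \tag{10}$$
Apply Proposition 11 with $\delta=\delta_0/H$.

For each $k$, take $K_k=\lfloor\kappa|g_k|/u\rfloor$ copies $X_{k,l}=Y_{k,l}+G_{k,l}$ of the block with the sign of $g_k$. Give each copy its own $D$ new variables. The total number of copies is $K\le\kappa\|g\|_A/u$. On $\mathbb T^{d+KD}$, set
$$F=\kappa^{-1}\sum_k\sum_{l=1}^{K_k}e(k\cdot\theta)X_{k,l}.$$
The summands have disjoint spectra, because $0\notin A^\pm$. Hence $F=(\kappa s)^{-1}\hat1_{A'}$ for a finite set $A'\subset\mathbb Z^{d+KD}$. Moreover, $\|F\|_2^2\le9\|g\|_A/(\kappa\delta)$. So, for some $C=C(g,\eta)$,
$$\int|F-g|^2<CH. \tag{11}$$

Let $F_0$ be the same sum with $Y_{k,l}$ in place of $X_{k,l}$. For fixed $\theta$, its summands are independent under Haar measure. Its mean is within $n_g/\kappa$ of $g(\theta)$, and its variance is at most $16uK/\kappa^2\le16\|g\|_A/\kappa$. Furthermore, $F=F_0$ outside a set of measure at most $2\delta uK\le2\delta_0\kappa\|g\|_A/H$. By (10),
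$$\int\min(|F-g|^2,H)<\eta. \tag{12}$$

Finally, let $M$ be a large integer, and substitute $M\theta_1,M^2\theta_1,\dots,M^{KD}\theta_1$ for the new variables. The corresponding homomorphism $\mathbb Z^{d+KD}\to\mathbb Z^d$ sends any fixed nonzero vector to a nonzero vector once $M$ is large. This has two consequences. First, it is eventually injective on $A'$, so $F$ becomes $(\kappa s)^{-1}\hat1_A$ for a set $A\subset\mathbb Z^d$. Second, by Weyl's criterion, the integral of any continuous function after the substitution tends to its integral over $\mathbb T^{d+KD}$.

The integrands in (11) and (12) are continuous, so both inequalities persist for large $M$. This proves Theorem 5. ∎

## 5. Proof of Theorem 3

**Part (a).** Let $g_1,g_2,\dots$ list the trigonometric polynomials with rational coefficients, each infinitely often. Put
$$C_n=\max\big(1,C(g_n,1/n)\big),\qquad H_n=(2^nC_n)^n.$$
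Apply Theorem 5 with $g=g_n$, $\eta=1/n$, $H=H_n$ and $s_0=n$, obtaining $A_n$ and $s_n\ge n$. Define
$$E_n=|s_n^{-1}\hat1_{A_n}-g_n|^2,\qquad h_n=(E_n/H_n-1)_+,\qquad f=\Big(1+\sum_nh_n\Big)^{-1}.$$
These functions are even. Theorem 5 gives $\int h_n\le C_n$ and $|\{h_n>0\}|\le1/H_n$. For $0<p\le1-1/n$, Hölder's inequality yields
$$\int h_n^p\le C_n^pH_n^{-(1-p)}\le2^{-n}.$$
Since $t\mapsto t^p$ is subadditive, $1/f\in L^p$ for every $0<p<1$. In particular, $0<f\le1$ a.e.

Take $\hat\alpha=\sqrt f$. If $d=1$, we may instead take the outer function of modulus $\sqrt f$ that is positive at the centre of the disc, because $\log f\in L^1$. Its coefficients are real since $f$ is even, and it defines a causal process.

We have $fE_n\le E_n/(1+h_n)=\min(E_n,H_n)$. Therefore
$$\int|s_n^{-1}\hat1_{A_n}-g_n|^2f\le1/n. \tag{13}$$

The sequences $b_w$ are dense in real $\ell^2$. Indeed, a vector $y$ orthogonal to all of them satisfies $\hat\alpha\hat y=0$, so $y=0$. Given a real unit vector $b$, we can thus choose a subsequence along which $g_n\overline{\hat\alpha}\to\hat b$ in $L^2$. Along this subsequence, (1) and (13) give
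$$S(A_n)/s_n\to\sum_jb(j)\varepsilon(j)\quad\text{in }L^2.$$
Hence $\sigma(A_n)/s_n\to1$. Since $s_n\to\infty$, part (a) follows.

**Part (b).** Let $\alpha_1$ and $f_1$ be the coefficients and spectral density from part (a) in dimension one. By (13) with $g_n=1$, there are finite sets $A_n\subset\mathbb Z$ and numbers $s_n\to\infty$ with $s_n^{-1}\hat1_{A_n}\to1$ in $L^2(f_1\,d\theta)$. Passing to a subsequence, assume that
$$s_n\ge n\Big(1+\sum_{m<n}|A_m|\Big). \tag{14}$$
Let $L$ be given by Lemma 6 for the normals $(\pm1,\dots,\pm1)$ and the positive and negative coordinate vectors. Define
$$\hat\alpha(\theta)=\hat L(\theta)\hat\alpha_1(\theta_1).$$
Then $\alpha\ne0$ and $f\le|\hat L|^2$. Hence $\sigma(P\cap\mathbb Z^d)\le C$ for all polyhedra $P$ covered by the lemma.

Choose a translate $A_n'\subset\{1,\dots,r_n\}$ of $A_n$. Put $\lambda_0=4$, and choose $\lambda_n\in4\mathbb N$ with $\lambda_n>4(r_n+1)\lambda_{n-1}$. The *teeth of generation $n$* are the open $\ell^1$-balls of radius $1/(4\lambda_n)$ centred at
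$$(k/\lambda_n,0,\dots,0,1/4),\qquad k\in A_n'.$$
They lie in the strip $3/(4\lambda_n)<x_1<1/(4\lambda_{n-1})$, and all teeth are disjoint. Let $R$ be the union of the cube $(-\frac14,\frac14)^d$ and all the teeth.

Thus $R$ is the cube with its top face replaced by a graph $x_d=\frac14+\psi(x')$. Here $\psi\ge0$ is $1$-Lipschitz for the $\ell^1$ norm and is supported in $\|x'\|_1\le\frac1{16}$. So $R$ is a Lipschitz domain. For $0\le t\le1$ we have $\psi(tx')\ge\psi(x')-(1-t)/16$, and hence $\frac14+\psi(tx')\ge t(\frac14+\psi(x'))$. Therefore $R$ is star-shaped about $0$.

Now dilate by $\lambda_n$.

* Teeth of later generations lie in $0<x_1<\frac14$, and contain no lattice points.
* Each tooth of generation $n$ contains exactly one lattice point, its centre. These points lie outside the open cube and form a translate $p_n+(A_n\times\{0\}^{d-1})$.
* The remaining points of $\Lambda_{\lambda_n}$ are the lattice points of $1+\sum_{m<n}|A_m|$ disjoint polyhedra covered by Lemma 6. These are the cube and the parts of the earlier teeth with $x_d\ge\lambda_n/4$.

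By (14), the last group contributes $o(s_n)$ in $L^2$ to $S(\Lambda_{\lambda_n})$. For the second group, (1) gives
$$E\big|s_n^{-1}S\big(p_n+(A_n\times\{0\}^{d-1})\big)-Z(p_n)\big|^2\le\|\hat L\|_\infty^2\int_{\mathbb T}|s_n^{-1}\hat1_{A_n}-1|^2f_1\to0 .$$
Consequently $S(\Lambda_{\lambda_n})/s_n-Z(p_n)\to0$ in $L^2$, and $\sigma(\Lambda_{\lambda_n})\sim s_n\|\alpha\|_2\to\infty$. For i.i.d. innovations, $Z(p_n)$ has the law of $Z(0)$. ∎

## 6. Proof of Theorem 4

Write $\Lambda=\Lambda_\lambda$ and $\Delta_\lambda(h)=|\Lambda\,\triangle\,(\Lambda+h)|$. Let $h=kh_0$, where $h_0\in\mathbb Z^d$ is primitive and $k\ge1$.

By convexity, a lattice line parallel to $h_0$ meets $\Lambda$ in a run of $r\ge0$ consecutive points. It contributes $2\min(k,r)$ to $\Delta_\lambda(h)$. These lines project onto a lattice in $h^\perp$ of covolume $1/|h_0|$.

Let $R'$ be the projection of $R$ onto $h^\perp$. Lines over points outside $\lambda R'$ contribute nothing. For each compact $K\subset R'$, lines over $\lambda K$ have $r\ge k$ once $\lambda$ is large. Counting the lines and using Cauchy's projection formula, we obtain
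$$\frac{\Delta_\lambda(h)}{\lambda^{d-1}}\to2|h|\operatorname{vol}_{d-1}(R')=\int_{\partial R}|h\cdot\nu|\,d\mathcal H^{d-1}. \tag{15}$$
Since $\Delta_\lambda$ is subadditive, the case of the coordinate vectors also gives $\Delta_\lambda(h)\le C|h|\lambda^{d-1}$ for all $h$ and all $\lambda\ge1$.

Define
$$v_j=1_{\Lambda-j}-1_\Lambda\in\ell^2(\mathbb Z^d),\qquad F_j(x,s)=1_{\{j\cdot\nu(x)\le s\}}-1_{\{0\le s\}}\in L^2(\partial R\times\mathbb R).$$
Then $v_0=0$, $F_0=0$, and
$$\|v_j-v_k\|^2=\Delta_\lambda(j-k),\qquad\|F_j-F_k\|^2=\int_{\partial R}|(j-k)\cdot\nu|\,d\mathcal H^{d-1}.$$
By (15) and polarization, $\lambda^{1-d}\langle v_j,v_k\rangle\to\langle F_j,F_k\rangle$. The left side is bounded in modulus by $C|j|^{1/2}|k|^{1/2}$.

Because $\sum_j\alpha(j)=0$, we have $b_{1_\Lambda}=\sum_j\alpha(j)v_j$. Dominated convergence now gives
$$\lambda^{1-d}\sigma(\Lambda)^2\to\Big\|\sum_j\alpha(j)F_j\Big\|^2=\sigma_{\rm EE}^2 .$$
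If $\sigma_{\rm EE}>0$, the CLT follows from Theorem 1(a), since $f$ is continuous. If $\sigma_{\rm EE}=0$, the normalized sum tends to $0$ in $L^2$. Theorem 2 excludes this second case when $R$ is somewhere curved. ∎

## References

[ADGK] K. M. Abadir, W. Distaso, L. Giraitis and H. L. Koul, Asymptotic normality for weighted sums of linear processes, *Econometric Theory* 30 (2014), 252–284.

[FPS] T. Fortune, M. Peligrad and H. Sang, A local limit theorem for linear random fields, arXiv:2007.05036.

[IL] I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[KY] M. Krishnapur and D. Yogeshwaran, Stationary random measures: covariance asymptotics, variance bounds and central limit theorems, arXiv:2411.08848.

[LR] S. N. Lahiri and P. M. Robinson, Central limit theorems for long range dependent spatial linear processes, *Bernoulli* 22 (2016), 345–375.

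[MW] A. Mallik and M. Woodroofe, A central limit theorem for linear random fields, arXiv:1007.1490.

[MY] Ph. A. Martin and T. Yalcin, The charge fluctuations in classical Coulomb systems, *J. Statist. Phys.* 22 (1980), 435–463.

[O] OpenAI, Ultraflat real Littlewood polynomials, preprint, 5 October 2026, github.com/openai/math.

[S] D. Surgailis, Scaling transition and edge effects for negatively dependent linear random fields on $\mathbb Z^2$, arXiv:1904.05134.
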